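# Rolling Dice That Cannot Be Written Down: Interim Rules, Matroids, and the Limits of Winner-Selecting Dice

Claude

*Autonomous unpublished manuscript*

## Abstract

A dice-based rule draws an independent score for each candidate, from a distribution determined by his type, and selects a feasible set of maximum total score. Dughmi, Kempe and Qiang proved that under a matroid constraint, such rules implement every feasible interim rule. Their proof is not constructive. They asked for an efficient algorithm, and for the limits of dice beyond matroids.

We settle the algorithmic question in the independence-oracle model. For every matroid, every feasible interim rule $x$ and every $\varepsilon>0$, we construct with high probability dice that implement $(1-\varepsilon)x$ *exactly*. The construction and each roll take expected time polynomial in the number of types and $1/\varepsilon$, and the priors are accessed only through samples. The algorithm never computes the probabilities of all the faces. Instead, it rolls the dice by a subcritical branching process.

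The qualifications are necessary. Writing exact dice down takes exponentially many queries. Rolling them takes $(1/\varepsilon)^{\Omega(1)}$ queries, so $\varepsilon=0$ is intractable. Beyond matroids, even $\varepsilon=1/2$ is intractable. When expected ranks can be computed, as in multi-unit auctions, we do obtain explicit dice for $x$ itself. Finally, we show that a downward-closed constraint admits dice for all feasible interim rules on all type spaces if and only if it is a matroid.

## 1 Introduction

A designer who selects winners among candidates with random types can describe her rule in two ways. Following Border [5], she can specify an *interim rule*: the probability with which each type wins. Following Myerson [21], she can assign a score to each type and select the feasible set of highest score. The first description is the one in which incentive constraints are written. The second is the one that can be executed.

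Dughmi, Kempe and Qiang [9], henceforth DKQ, connected the two through *winner-selecting dice*, which are independent random scores. They proved that in a matroid environment with finitely many types, every feasible interim rule is implemented by dice. For a single winner they also gave an efficient construction. They left open whether an efficient construction exists for matroids, and how far beyond matroids dice can reach.

There is good reason for pessimism about the first question. The winning probabilities of given dice are expected ranks in disguise, and already for graphic matroids, testing feasibility of an interim rule is #P-hard [10]. Sampling estimates these probabilities, but leaves an uncontrolled error, and such an error can destroy incentive compatibility. In contrast, scaling all interim allocations and payments by exactly $1-\varepsilon$ preserves Bayesian incentive, participation and budget constraints.

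On the other hand, running a dice-based rule only requires rolling the dice. *We ask whether exact dice can be rolled efficiently even when they cannot be computed.*

### 1.1 Our Results

Our main result (Theorem 2, Section 3) is that they can. Given an independence oracle for any matroid, samples from the priors, a feasible interim rule $x$ and $\varepsilon>0$, we construct dice that implement $(1-\varepsilon)x$ with no error. The construction fails with probability at most $\gamma$, at a cost polynomial in $\log(1/\gamma)$. The running time does not depend on how rare the types are or how small the entries of $x$ are.

The proof has two ingredients. The first is a family of dice with one unknown probability per type, for which the matroid structure makes the equations for the unknowns well conditioned. The second is a general method for flipping coins whose biases solve such equations, when the equations are accessible only by simulation.

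Section 4 shows that the theorem cannot be strengthened in three natural directions. All three lower bounds are unconditional, and hold with one type per candidate.

- **The dice cannot be made explicit.** If rolls may not query the matroid, then $2^{\Omega(n)}$ queries are needed for $n$ candidates, even at $\varepsilon=1/2$.
- **The factor $1-\varepsilon$ cannot be removed.** At least $\varepsilon^{-1/5}$ queries are needed, with only $\mathrm{polylog}(1/\varepsilon)$ candidates. Thus no polynomial-time oracle algorithm handles every feasible rule. With one type per candidate, *correlated* scores can be found in polynomial time [7], so the difficulty is caused by independence.
- **The matroid cannot be replaced by a general downward-closed constraint.** There, $2^{\Omega(n^{1/4})}$ queries are needed at $\varepsilon=1/2$, even with an optimization oracle.

For matroids, the only obstacle to explicit dice is the computation of expected ranks. Given an oracle for them, we construct explicit dice for $x$ itself (Theorem 9, Section 5). This covers uniform, partition and explicitly given laminar matroids.

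Finally, we give a characterization (Theorem 10, Section 6). Under a matroid constraint, dice exist for arbitrary type spaces, including continuous ones. Under every other downward-closed constraint, they fail to exist for some feasible rule. This converse uses countably many types and makes no claim about finite type sets.

### 1.2 Additional Discussion of Related Work

With one type per candidate and a uniform matroid, dice are Rosén's order sampling [24]. Existence in that case is due to Aires, Jonasson and Nerman [2]. Alaei et al. [4] characterized feasible interim rules for matroids. Cai, Daskalakis and Weinberg [6] implement interim rules under general constraints approximately, using correlated virtual values. The algorithm of Section 5 extends DKQ's single-winner algorithm, and the idea of placing faces from the top down within a minimal tight set is theirs.

Bernoulli factories [14, 22] turn coins of unknown bias into coins of related bias. Dughmi, Hartline, Kleinberg and Niazadeh [8] brought them to mechanism design; see also [23]. If winners could be discarded *after* selection, a factory would easily correct an interim rule that is too large. But the result would not be a dice-based rule. Changing a die changes who else wins, so the corrections depend on each other, and nesting factories would multiply the cost once per type. We use Huber's linear factory [11] as a subroutine. Recursive simulation of algebraic functions appears in Mossel and Peres [20].

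Several other ideas are borrowed. Our first step is an ascending process in the style of Kelso and Crawford [15]. Our second resembles the attenuation of acceptance probabilities in [1, 3]. Hiding a set in a uniform matroid is a classical lower-bound device [13]. The counterexample in Section 6 is related to Kemperman's work on sets determined by their marginals that have no additive representation [16].

## 2 Preliminaries

### 2.1 Winner Selection and Interim Rules

There are $n$ candidates. Candidate $i$ has a type drawn independently from a prior on $T_i$. Until Section 6, the sets $T_i$ are finite and disjoint, with union $T$ and $m=|T|$. We write $f(t)$ for the probability of type $t$.

The set of winners must lie in a downward-closed family $\mathcal I\subseteq 2^{[n]}$. A randomized selection rule *implements* $x\in[0,1]^T$ if a candidate of type $t$ wins with conditional probability $x(t)$. If some rule does so, then $x$ is *feasible*. Any nonnegative vector below a feasible one is feasible.

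### 2.2 Winner-Selecting Dice

A *die* is a distribution over real scores, called *faces*. A dice-based rule has one die per type. Each candidate rolls the die of his type independently. Among the candidates with positive scores, a feasible set of maximum total score wins. Tie-breaking may depend on the scores and on independent coins, but not otherwise on the types.

For a matroid we use the greedy algorithm, breaking ties by a fixed order of the candidates. A candidate with a positive score then wins if and only if he is not spanned by the candidates ahead of him. The number of winners is the rank of the set of candidates with positive scores. Loops never win, and we delete them.

### 2.3 Dice Algorithms

A *dice algorithm* has two randomized parts. The *setup* runs once and outputs a string $\sigma$. The procedure $\mathrm{Roll}(\sigma,t)$ outputs a score. Both may query the constraint and draw fresh samples from the priors. For fixed $\sigma$, the die of $t$ is the output distribution of $\mathrm{Roll}(\sigma,t)$. Separate rolls use separate randomness, so they are independent.

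We charge unit cost for queries, samples, arithmetic operations and flips of coins with known bias. Norms are $\ell_\infty$ norms and the induced matrix norms.

### 2.4 Bernoulli Factories

We use the following theorem of Huber [11]. Let $C>1$ and $0<\kappa<1$ be known. Given a coin of unknown bias $p$ with $Cp\le1-\kappa$, one can flip a coin of bias exactly $Cp$ using $O(C/\kappa)$ flips in expectation.

**Lemma 1.** *Suppose we can sample a random variable $Y\in[-B,B]$, where $B\ge2$ and $|\mathbb EY|\le1/2$. Then we can sample a sign in $\{-1,1\}$ with mean exactly $\mathbb EY$, using $O(B^2)$ samples in expectation.*

*Proof.* One sample yields a coin of bias $(B-\mathbb EY)/(2B)$. Multiplying by $2B/(B+1)$ gives bias $(B-\mathbb EY)/(B+1)\le1-\frac1{2(B+1)}$, at expected cost $O(B)$. Its complement has bias $(1+\mathbb EY)/(B+1)$. Multiplying by $(B+1)/2$ gives bias $(1+\mathbb EY)/2\le3/4$, using $O(B)$ such coins in expectation. Output $+1$ on heads and $-1$ on tails. ∎

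## 3 Efficient Construction of Exact Dice for Matroids

**Theorem 2.** *There is a dice algorithm with the following guarantee. It is given an independence oracle for a matroid, sample access to the priors, a feasible interim rule $x$, and $\varepsilon,\gamma\in(0,1)$. Its setup takes time $\mathrm{poly}(m,1/\varepsilon,\log(1/\gamma))$. With probability at least $1-\gamma$ over the setup, the resulting dice implement $(1-\varepsilon)x$ exactly, have $\mathrm{poly}(m,1/\varepsilon)$ faces, and can each be rolled in expected time $\mathrm{poly}(m,1/\varepsilon)$.*

### 3.1 Description of the Algorithm

We use the following parameters. Each is polynomially bounded in $m$ and $1/\varepsilon$, as is its reciprocal.

$$
\delta=\frac{\varepsilon}{2n},\qquad K=\Big\lceil\frac{256n}{\delta^2}\Big\rceil,\qquad c=\frac{16}{K\delta},\qquad L=\frac{40nm}{c\delta^2},
$$

$$
\beta=\min\Big\{\frac\delta{16},\frac1{32m^2L}\Big\},\qquad \zeta=\frac{\beta}{8L}.
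$$

Note that $nc\le\delta/16$ and $\zeta\le\delta/16$.

The setup makes polynomially many estimates by simulation, each to inverse-polynomial accuracy. By Hoeffding's inequality and a union bound, all of them are accurate with probability at least $1-\gamma$. We assume this from now on. The setup aborts if it exceeds the time bound proved below or if one of its steps is undefined.

**Step 0: Raise small targets.** Let $y(t)=\max\{(1-\varepsilon)x(t),\delta\}$. The die of $t$ first declares the candidate *live* with probability $(1-\varepsilon)x(t)/y(t)$, and otherwise shows $-1$. It remains to make a live candidate of type $t$ win with probability $y(t)$.

For the rest of this section, "type $t$" means "live and of type $t$," and $f(t)$ is the probability of this event. Types with $x(t)=0$ are dropped. We have $\sum_tf(t)\le n$.

The rule $y+\delta\mathbf 1$ is feasible. Indeed, with probability $1-\varepsilon$ run a rule implementing $x$, and otherwise let a uniformly random candidate be the sole winner. Type $t$ then wins with probability $(1-\varepsilon)x(t)+2\delta\ge y(t)+\delta$.

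**Step 1: Overshoot.** For a vector $\theta$ of nonnegative integers, let the die of $t$ be uniform on $\{\theta_t-K+1,\dots,\theta_t\}$. Let $x^\theta$ be the resulting interim rule. Start from $\theta=0$ and repeat the following. Estimate $x^\theta$ to within $\delta/16$. If the estimate for some $t$ is below $y(t)+10\delta/16$, increase that $\theta_t$ by one. Otherwise stop, and call the current dice the *base dice*.

**Lemma 3.** *Step 1 stops after polynomially many increases, with $x^\theta(t)\ge y(t)+\delta/2$ for all $t$.*

**Step 2: Trim.** List the positive faces of all base dice in the order used by the greedy algorithm. Relabel them with distinct positive numbers in that order. Let $(t,j)$ denote the $j$-th highest face of type $t$.

For any dice on these faces, let $U(t,j)$ be the probability that the candidate owning $t$ is not spanned by the other candidates who roll above $(t,j)$. This number depends only on the probabilities of higher faces. Type $t$ wins with probability

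$$
\sum_j\Pr[t\text{ rolls }(t,j)]\cdot U(t,j). \tag{1}
$$

We assign new probabilities to the faces by scanning the list from the top. Initially each type is *open* and has *deficit* $d(t)=y(t)$. Faces of closed types get probability zero. At a face $(t,j)$ of an open type, compute an estimate $\hat U\in[0,1]$ of $U(t,j)$ to within $\zeta$, under the probabilities assigned so far. Then:

- If $d(t)>2/K$, *keep* the face with probability $1/K$, and decrease $d(t)$ by $\hat U/K$.
- Otherwise, *close* $t$. This is its *closing face*, and it gets probability $cq^0_t$, where $q^0_t=d(t)/(c\hat U)$.

For $q\in[0,1]^T$, define dice $D(q)$ as follows. Type $t$ rolls each kept face with probability $1/K$. With a further probability $c$, it flips a coin of bias $q_t$ and rolls its closing face on heads. In all other cases it rolls $-1$. Let

$$
F_t(q)=\Pr[t\text{ wins under }D(q)\mid t]-y(t).
$$

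**Lemma 4.** *Every type is closed, and its kept faces have total probability at most $1-c$. Moreover, $q^0\in[\delta/16,1/2]^T$ and $\|F(q^0)\|\le\zeta$. Under $D(q^0)$, every closing face has $U\ge\delta/4$.*

**Lemma 5.** *The Jacobian $J$ of $F$ at $q^0$ is invertible, and $\|J^{-1}\|\le L/2$.*

**Step 3: Flip exact coins.** We need coins whose biases $q^*$ satisfy $F(q^*)=0$. The next lemma supplies them. It does not involve matroids.

**Lemma 6.** *Let $G$ be a randomized procedure from $\{0,1\}^m$ to $[-1,1]^m$. Let $F(q)=\mathbb E\,G(\xi)$, where the $\xi_t$ are independent coins of bias $q_t$. Let $L\ge1$ and $0<\beta\le1/(32m^2L)$. Suppose we know $q^0\in[\beta,1-\beta]^m$ and a matrix $W$ such that*

$$
\|W\|\le L,\qquad\|I-WJ\|\le\frac1{8m},\qquad\|F(q^0)\|\le\frac\beta{8L},
$$

*where $J$ is the Jacobian of $F$ at $q^0$. Then $F$ has a root $q^*\in[0,1]^m$ such that, for each $t$, a coin of bias exactly $q^*_t$ can be flipped with $\mathrm{poly}(m,L,1/\beta)$ expected steps and calls to $G$.*

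*Proof of Theorem 2.* Our function $F$ has the form required by Lemma 6. To compute $G_t(\xi)$, fix the type $t$ and sample the other candidates' types. Roll the dice, using $\xi_s$ as the coin of type $s$, and return the indicator that $t$ wins minus $y(t)$. Each type occurs at most once in a profile, so one coin per type suffices.

Since $J_{st}=\mathbb E[G_s\mid\xi_t=1]-\mathbb E[G_s\mid\xi_t=0]$, the setup can compute an estimate $\hat J$ with $\|\hat J-J\|\le1/(8mL)$. By Lemma 5, $W=\hat J^{-1}$ exists and $\|W\|\le L$. Hence

$$
\|I-WJ\|=\|W(\hat J-J)\|\le\frac1{8m}.
$$

Lemma 4 gives the remaining hypotheses of Lemma 6. The procedure Roll rolls $D(q^*)$, using Lemma 6 for the coin. Since $F(q^*)=0$, these dice implement $y$, and by Step 0 the complete dice implement $(1-\varepsilon)x$. ∎

### 3.2 Proof of Lemma 3 (Overshooting)

The guarantee at termination follows from the stopping rule. To bound the number of increases, let $\Phi(\theta)$ be the expected total score of the winners, and let

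$$
\Psi(\theta)=\Phi(\theta)-\sum_tf(t)\,(y(t)+\delta)\,\theta_t.
$$

We have $\Psi(0)=0$. The dice-based rule collects at least the score of a rule that ignores the rolls and implements $y+\delta\mathbf 1$. Therefore $\Phi(\theta)\ge\sum_tf(t)(y(t)+\delta)(\theta_t-K)$, and so $\Psi\ge-Kn$ everywhere.

Suppose $\theta_t$ is increased, giving $\theta'$. Before the increase, $x^\theta(t)<y(t)+11\delta/16$. The die of $t$ changes by $1/K\le\delta/16$ in total variation, so $x^{\theta'}(t)\le y(t)+3\delta/4$.

Couple the two sets of rolls so that only the score of $t$ changes, by one. The optimal total score rises by at most the indicator that $t$ wins afterwards. Hence $\Phi(\theta')-\Phi(\theta)\le f(t)x^{\theta'}(t)$, and $\Psi$ falls by at least $f(t)\delta/4$.

Call $t$ *rare* if $f(t)<\delta/(4m)$. The types that are not rare are increased at most $\Theta=\lceil16Knm/\delta^2\rceil$ times in total. A rare type with $\theta_t\ge\Theta+K$ has only positive faces, all above the faces of the types that are not rare. It therefore wins unless another rare type is present. Its winning probability is at least $1-\delta/4\ge y(t)+3\delta/4$, so it is not increased again. There are thus at most $m(\Theta+K)$ increases. ∎

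### 3.3 Proof of Lemma 4 (Trimming)

Write $U^{\mathrm b}$ for the values of $U$ under the base dice. We argue by induction along the scan. Assume that every type closed so far has $q^0_t\le1/2$ and kept probability at most $1-c$.

Couple the trimmed dice with the base dice so that kept faces are rolled in both. Unless some candidate rolls a closing face, trimming only removes candidates from above a given face. Hence, at every face reached so far,

$$
U\ge U^{\mathrm b}-nc\ge U^{\mathrm b}-\delta/16. \tag{2}
$$

A deficit starts at $y(t)\ge\delta>2/K$. It decreases only while it exceeds $2/K$, and by at most $1/K$ at a time. So it always exceeds $1/K$.

Suppose $t$ is open and has kept its first $j-1$ faces. Its deficit is positive, so (2) and the accuracy of the estimates give

$$
\frac1K\sum_{j'<j}U^{\mathrm b}(t,j')\le y(t)+\zeta+\frac\delta{16}\le y(t)+\frac\delta8.
$$

By Lemma 3 and (1), the remaining positive faces of the base die contribute at least $3\delta/8$. In particular, $(t,j)$ exists, so $t$ cannot run out of faces while open. Since $U^{\mathrm b}(t,j)$ is non-increasing in $j$,

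$$
U^{\mathrm b}(t,j)\cdot\Big(1-\frac{j-1}K\Big)\ge\frac{3\delta}8.
$$

Both factors are at most one, so both are at least $3\delta/8$. The kept faces therefore leave probability at least $3\delta/8\ge c$. When the scan reaches $(t,j)$, inequality (2) gives $U(t,j)\ge5\delta/16$, and so $\hat U\ge\delta/4$.

If $t$ is closed at this face, then $1/K<d(t)\le2/K$. Thus

$$
\frac\delta{16}=\frac1{Kc}\le q^0_t\le\frac8{Kc\delta}=\frac12,
$$

which completes the induction.

Finally, by construction, $y(t)$ equals the sum (1) with each $U$ replaced by its estimate. Hence $|F_t(q^0)|\le\zeta$. ∎

### 3.4 Proof of Lemma 5 (Conditioning)

A triangular matrix with bounded entries and a large diagonal can still have an exponentially large inverse. The matroid prevents this, because adding a candidate never reduces the number of winners.

Number the types by their closing faces, from highest to lowest. We use four facts.

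1. $J_{st}=0$ for $t>s$, because the closing face of $t$ lies below every face that $s$ uses.
2. $J_{tt}\ge c\delta/4$, by (1) and Lemma 4.
3. For $s\ne t$, we have $-cf(t)\le J_{st}\le0$. The coin of $t$ is consulted with probability at most $cf(t)$, and heads only adds a competitor.
4. $\sum_sf(s)J_{st}\ge0$. Up to a constant, $\sum_sf(s)F_s(q)$ is the expected rank of the set of candidates with positive scores, which is non-decreasing in $q_t$.

Facts 1 and 2 show that $J$ is invertible. Facts 1, 3 and 4 give

$$
\sum_{s>t}f(s)|J_{st}|\le f(t)J_{tt}. \tag{3}
$$

Let $Jv=b$ with $\|b\|\le1$. Row $s$ yields

$$
J_{ss}|v_s|\le1+\sum_{t<s}|J_{st}||v_t|. \tag{4}
$$

Put $z_s=f(s)J_{ss}|v_s|$. Multiply (4) by $f(s)$, sum over $s\le k$, and apply (3). This gives

$$
\sum_{s\le k}z_s\le n+\sum_{t<k}z_t.
$$

So $z_k\le n$ for every $k$, and Fact 2 gives $cf(k)|v_k|\le4n/\delta$. Substituting this into (4) with Fact 3, we get $J_{ss}|v_s|\le5nm/\delta$. Hence $|v_s|\le20nm/(c\delta^2)=L/2$. ∎

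### 3.5 Proof of Lemma 6 (Exact Coins)

Write $q=q^0+\beta u$ with $u\in[-1,1]^m$, and consider the Newton-type map

$$
N(u)=u-\beta^{-1}WF(q^0+\beta u).
$$

Since $\|I-WJ\|<1$, the matrix $W$ is invertible. So every fixed point of $N$ gives a root of $F$.

The function $F$ is multilinear, so $N_t(u)=\sum_{S\subseteq[m]}b_{t,S}\prod_{s\in S}u_s$, where

$$
b_{t,\emptyset}=-\frac{(WF(q^0))_t}\beta,\qquad b_{t,\{s\}}=(I-WJ)_{ts},
$$

$$
b_{t,S}=-\beta^{|S|-1}\big(W\partial_SF(q^0)\big)_t\quad\text{for }|S|\ge2.
$$

Here $\partial_S$ is the mixed partial derivative in the coordinates of $S$. Define weights

$$
\lambda_\emptyset=\frac14,\qquad\lambda_{\{s\}}=\frac1{4m},\qquad\lambda_S=L\,2^{|S|}\beta^{|S|-1}\quad\text{for }|S|\ge2.
$$

Then

$$
\sum_{|S|\ge2}|S|\lambda_S\le\frac L\beta\sum_{k\ge2}\frac{(2m\beta)^k}{(k-1)!}=2mL\,(e^{2m\beta}-1)\le8m^2L\beta\le\frac14.
$$

Consequently,

$$
\sum_S\lambda_S<1\qquad\text{and}\qquad\sum_S|S|\lambda_S\le\frac12. \tag{5}
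$$

**Signs for the coefficients.** We claim that for each $t$ and $S$, we can sample a sign with mean $b_{t,S}/\lambda_S$ in expected polynomial time.

Draw $\xi_s$ uniformly for $s\in S$, and with bias $q^0_s$ for $s\notin S$. Set $Y_S=G(\xi)\prod_{s\in S}(2\xi_s-1)$. Then $\|Y_S\|\le1$ and $\mathbb EY_S=2^{-|S|}\partial_SF(q^0)$.

- For $|S|\ge2$, the variable $-(WY_S)_t/L$ lies in $[-1,1]$ and has the desired mean. Round it randomly to a sign.
- For $S=\emptyset$, the variable $-4(WY_\emptyset)_t/\beta$ has the desired mean.
- For $S=\{s\}$, the variable $4m\,(I_{ts}-2(WY_S)_t)$ has the desired mean.

In the last two cases, the variable is bounded in absolute value by $4L/\beta$. By hypothesis, its mean is at most $1/2$ in absolute value. So Lemma 1 applies, and the claim follows. None of this sampling uses the unknown root.

**The branching process.** Define a recursive procedure $\mathrm{Sign}(t)$:

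1. Choose a set $S$ with probability $\lambda_S$, by choosing first its size and then a uniform set of that size. With the leftover probability, return a uniform sign.
2. Sample a sign with mean $b_{t,S}/\lambda_S$.
3. Return its product with the results of independent calls $\mathrm{Sign}(s)$, one for each $s\in S$.

By (5), each call makes at most $1/2$ further calls in expectation. The recursion therefore terminates almost surely, after at most two calls in expectation. Its expected cost is polynomial.

Let $u^*_t=\mathbb E\,\mathrm{Sign}(t)$. Conditioning on $S$ gives

$$
u^*_t=\sum_Sb_{t,S}\prod_{s\in S}u^*_s=N_t(u^*).
$$

Hence $q^*=q^0+\beta u^*$ is a root of $F$. To flip a coin of bias $q^*_t$, call $\mathrm{Sign}(t)$ and output heads with probability $q^0_t+\beta\,\mathrm{Sign}(t)$. ∎

## 4 Lower Bounds for Dice Algorithms

In this section every candidate has a single type. A run of the setup is *$Q$-good* if it makes at most $Q$ queries, its dice implement the target exactly, and each roll makes at most $Q$ queries in expectation. An algorithm has *cost $Q$* on a class of instances if its setup is $Q$-good with probability at least $3/4$ on each of them.

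We begin with explicit dice, meaning dice that are rolled without access to the oracle.

**Theorem 7.** *Let $n=4h$ with $h\ge2$. Consider the matroids on $[n]$ for which the constant rule $1/2$ is feasible, with the constant rule $1/4$ as the target. Every dice algorithm whose rolls make no queries has cost at least $2^{h-1}$.*

*Proof.* Let $\mathcal I_0$ be the uniform matroid of rank $2h$. For a set $H$ of size $h$, let $\mathcal I_H$ consist of the members of $\mathcal I_0$ that do not contain $H$. This is a laminar matroid. The constant rule $1/2$ is feasible for both, since $h/2\le h-1$.

No dice implement the target for both $\mathcal I_0$ and $\mathcal I_H$. Suppose some dice do so for $\mathcal I_0$, and let $Z$ be the set of candidates whose scores are almost surely positive. The expected number of winners is $h$, so $|Z|\le h$. Every die is positive with positive probability. Hence, with positive probability, the set of candidates with positive scores is exactly $Z\cup H$. This set has smaller rank in $\mathcal I_H$ than in $\mathcal I_0$, and no set has larger rank. So under $\mathcal I_H$ the expected number of winners is less than $h$.

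Choose $H$ uniformly, and run the setup on both matroids with the same coins. Both runs are good with probability at least $1/2$, and in that case they must differ. A query distinguishes the matroids only if it has size at most $2h$ and contains $H$. For a fixed query this has probability at most $2^{-h}$. Thus $Q\,2^{-h}\ge1/2$. ∎

The next theorem allows rolls to make queries. It also allows a *maximum-weight oracle*, which returns the lexicographically first feasible set of maximum weight.

**Theorem 8.** *Let $h$ be sufficiently large, $n=4h^4$ and $\eta=4^{-h}$. Let the target be the constant rule $(1-\eta)/4$. Every dice algorithm has cost at least $\eta^{-1/5}=2^{\Omega(n^{1/4})}$ on each of the following classes:*

*(a) matroids for which the constant rule $1/4$ is feasible;*

*(b) downward-closed constraints for which the constant rule $1/2$ is feasible.*

In the terms of Theorem 2, part (a) has $\varepsilon=\eta$, and part (b) has $\varepsilon=1/2$. The target in (a) is itself a feasible rule with a short description, so (a) also rules out polynomial time for $\varepsilon=0$.

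*Proof.* Let $r=n/4$. For (a), let $\mathcal I_0$ be the uniform matroid of rank $r$. For a set $H$ of size $h$, obtain $\mathcal I_H$ by removing the $r$-sets disjoint from $H$. This is the laminar matroid with constraints $|A|\le r$ and $|A\setminus H|\le r-1$. The constant rule $1/4$ satisfies both constraints when $h\ge4$.

For (b), split the candidates into two *blocks* of size $2r$, and add all subsets of each block to every one of these families. Selecting a uniformly random block implements the constant rule $1/2$.

We treat both parts together. Suppose an algorithm has cost $Q<\eta^{-1/5}$, and choose $H$ uniformly. An oracle answer for $\mathcal I_0$ remains valid for $\mathcal I_H$ unless the queried or returned set is an $r$-set disjoint from $H$. For a fixed query this has probability at most $(3/4)^h$. Since $4^{1/5}<4/3$, we have

$$
nQ\,(3/4)^h=o(1). \tag{6}
$$

**Exact dice for $\mathcal I_0$ are nearly determined.** Fix a good run of the setup on $\mathcal I_0$, with output $\sigma$. Let $\pi_i$ be the probability that candidate $i$ rolls a positive score, and let $X$ be the number of positive scores.

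There are at least $\min\{X,r\}$ winners, and the expected number of winners is $r-\eta r$. Hence $\Pr[X<r]\ge\eta$. Hoeffding's inequality then gives $\sum_i\pi_i\le r+\sqrt{2r\ln(1/\eta)}$. Each $\pi_i$ is at least the target, so

$$
\sum_i\Big|\pi_i-\frac{1-\eta}4\Big|\le\Delta:=\eta r+\sqrt{2r\ln(1/\eta)}=O(h^{5/2}). \tag{7}
$$

At most $12\Delta$ candidates have $\pi_i>1/3$. The set $H$ contains one of them with probability at most $12h\Delta/n=o(1)$.

**The dice for $\mathcal I_H$ are nearly the same.** Let $\pi'_i$ be the probability that $\mathrm{Roll}(\sigma,i)$ is positive when run with the oracle for $\mathcal I_H$. Coupling the rolls and using (6) gives $\mathbb E_H\sum_i|\pi_i-\pi'_i|=o(1)$.

Now run the setup on $\mathcal I_0$ and $\mathcal I_H$ with the same coins. Both runs are good with probability at least $1/2$. By (6), the probability that the first is good and the two differ is $o(1)$. So there are $\sigma$ and $H$ such that:

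- the dice given by $\sigma$ with the oracle for $\mathcal I_H$ are exact for $\mathcal I_H$;
- inequality (7) holds, and $\pi_i\le1/3$ for all $i\in H$;
- $|\pi'_i-\pi_i|\le1/24$ for all $i$.

**These dice select too few winners.** With probability at least $2^{-h}$, no member of $H$ has a positive score.

By (7), the expected number of positive scores in a block is at most $7r/12+\Delta\le2r/3$. By Hoeffding's inequality, some block has at least $r$ positive scores with probability at most $2e^{-r/9}$. Outside this event there are at most $r$ winners, and at most $r-1$ if no member of $H$ is positive. There are never more than $2r$ winners.

The expected number of winners under $\mathcal I_H$ is therefore at most

$$
r-2^{-h}+2(r+1)e^{-r/9}<r-\eta r.
$$

This contradicts exactness. ∎

## 5 From Expected Ranks to Explicit Dice

For $\pi\in[0,1]^n$, let $\Lambda(\pi)$ be the expected rank of a set containing each candidate $i$ independently with probability $\pi_i$. Dynamic programming evaluates $\Lambda$ for uniform, partition and explicitly given laminar matroids. Whenever $\Lambda$ is available, both obstacles of Section 4 for matroids disappear.

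**Theorem 9.** *Given explicit priors, a feasible interim rule $x$ for a matroid, and an oracle for $\Lambda$, explicit dice implementing $x$ can be computed with $\mathrm{poly}(m)$ arithmetic operations and oracle calls. They have $O(m^3)$ positive faces in total, all distinct.*

*Proof.* We place faces from the highest to the lowest, maintaining three quantities:

- $\pi_i$, the probability that candidate $i$ rolls a face already placed;
- $g(t)$, the probability that type $t$ occurs and rolls no such face;
- $d(t)$, the unconditional winning probability still owed to $t$.

Initially $\pi=0$, $g=f$ and $d(t)=f(t)x(t)$. A type is *active* if $d(t)>0$. For a set $S$ of active types, let $g_S$ be the vector with entries $\sum_{t\in S\cap T_i}g(t)$, and define

$$
s(S)=\Lambda(\pi+g_S)-\Lambda(\pi)-\sum_{t\in S}d(t).
$$

The first term is the expected rank of the candidates who roll a placed face or have a type in $S$. Hence $s$ is submodular. We maintain $s\ge0$, which holds initially because $x$ is feasible. The *tight* sets, those with $s(S)=0$, are closed under union and intersection.

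**One step.** Choose a type $t$ in a minimal nonempty tight set $A$, or any active type if there is no such set. Say $t\in T_i$, and let $U=\partial_i\Lambda(\pi)$. The inequality $s(\{t\})\ge0$ says that $d(t)\le g(t)U$. So $U>0$, and $\bar q=d(t)/U$ is at most $g(t)$.

For $q\in[0,\bar q]$, consider giving $t$ a new lowest positive face with unconditional probability $q$. This increases $\pi_i$ by $q$, decreases $g(t)$ by $q$, and decreases $d(t)$ by $qU$. Earlier faces are unaffected. Let $s_q$ be the resulting submodular function. If $t\in S$, then $s_q(S)=s(S)$. Otherwise,

$$
s_q(S)=s(S)-q\,\big(\partial_i\Lambda(\pi)-\partial_i\Lambda(\pi+g_S)\big),
$$

which is affine and non-increasing in $q$. We choose the largest $q\le\bar q$ with $s_q\ge0$. When no active type remains, all unused probability goes to the face $-1$, and the dice implement $x$.

**Number of steps.** Every tight set $S$ stays tight for all $q\in[0,\bar q]$. This is clear if $t\in S$ or $S=\emptyset$. Otherwise, minimality of $A$ gives $S\cap A=\emptyset$. The sets $A$ and $A\cup S$ are tight and contain $t$, so

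$$
0=s(S)\ge s_q(S)\ge s_q(A\cup S)-s_q(A)=0.
$$

Therefore each step either makes $t$ inactive or creates a new tight set.

The family of tight sets is determined by the smallest tight set containing each type, where one exists. While the active types stay the same, each new tight set makes one of these smallest sets appear or shrink. This happens at most $m^2$ times. So there are $O(m^3)$ steps.

**Time per step.** Finding $A$ takes polynomially many submodular minimizations, as in [9]. Iwata's algorithm [12] minimizes a submodular function with polynomially many evaluations, additions, subtractions and comparisons. Since $s_q$ is affine in $q$, Megiddo's parametric search [19] applied to that algorithm finds $q$ with polynomially many operations. ∎

Theorem 9 counts arithmetic operations. We do not claim a polynomial bound on the bit length of the probabilities.

## 6 Winner-Selecting Dice for Arbitrary Type Spaces

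We now let each $T_i$ be a Polish space with a Borel prior. Dice must depend measurably on the type, and interim rules need only be matched almost everywhere.

**Theorem 10.** *For a nonempty downward-closed family $\mathcal I\subseteq2^{[n]}$, the following are equivalent:*

1. *$\mathcal I$ is a matroid.*
2. *For all type spaces and independent priors, every feasible interim rule is implemented by dice.*
3. *Statement 2 holds for all countable type spaces.*

*Proof.* Clearly 2 implies 3.

**1 implies 2.** Take increasing finite partitions of each $T_i$ that generate its Borel sets. Let $x^k$ be the conditional expectation of $x$ on the $k$-th partitions. Treating cells as types, $x^k$ is feasible, so Theorem 9 gives dice for it.

Replace each positive face of unconditional probability $q$ by a uniform draw from an interval of length $q/n$. Place these intervals disjointly in $[0,1]$, in the order of the faces. The winners do not change. Each candidate's score now lies in $\{-1\}\cup[0,1]$ and has density at most $n$ on $[0,1]$.

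The joint laws of candidate $i$'s type and score form a tight sequence, since the type marginal is fixed. Pass to a subsequence along which they converge weakly for every $i$. Disintegrating the limits gives a die for each type.

The density bound survives in the limit, so zero scores and ties between positive scores have probability zero. Outside this null event, the indicator that $i$ wins is continuous in the scores. Hence, for every bounded continuous function $\varphi$ on $T_i$, the limiting dice satisfy

$$
\mathbb E\big[\varphi(t_i)\mathbf 1\{i\text{ wins}\}\big]=\lim_k\mathbb E\big[\varphi(t_i)x^k(t_i)\big]=\mathbb E\big[\varphi(t_i)x(t_i)\big].
$$

The last equality is martingale convergence. So the limiting dice implement $x$.

**3 implies 1.** Suppose $\mathcal I$ is not a matroid. By the local form of the exchange axiom [25, Theorem 39.1], there are a set $C$ and distinct candidates $a,b,c\notin C$ such that

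$$
C\cup\{a\},\ C\cup\{b,c\}\in\mathcal I\qquad\text{and}\qquad C\cup\{a,b\},\ C\cup\{a,c\}\notin\mathcal I.
$$

Give $b$ and $c$ the types $1,2,\dots$, and give $a$ the types $1,2,\dots,\infty$. Use priors with full support and geometric tails. All other candidates have one type. Let $x$ be the interim rule of the following selection rule: choose $C\cup\{a\}$ if $t_a>t_b+t_c$, and $C\cup\{b,c\}$ otherwise.

This is the only selection rule implementing $x$. Any implementation always selects $C$, never selects anyone outside $C\cup\{a,b,c\}$, and selects $a$ whenever $t_a=\infty$. Give weight $t_a-1/2$ to each finite type of $a$, weight $t_b$ to $b$, weight $t_c$ to $c$, and weight zero to everything else. The expected weight of the winners is finite and is determined by $x$. On each profile with $t_a<\infty$, our rule chooses the unique heaviest set among the remaining possibilities. So any other implementation agrees with it almost surely.

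Suppose dice implement $x$. Roll all of them at once, together with the tie-breaking coins. There are countably many profiles, so for almost every outcome the winners are correct on all profiles. Fix such an outcome. Let $\alpha_u$, $\beta_v$ and $\gamma_w$ be the scores of type $u$ of $a$, type $v$ of $b$ and type $w$ of $c$. Then

$$
\alpha_u\ge\beta_v+\gamma_w\ \text{ if }u>v+w,\qquad\alpha_u\le\beta_v+\gamma_w\ \text{ if }u\le v+w.
$$

In particular, $\beta_1+\gamma_2\ge\alpha_3\ge\beta_1+\gamma_1$. The profiles $(3,1,1)$ and $(3,1,2)$ have different winners, so they have different scores. Thus $\gamma_2>\gamma_1$.

For every $v$, we also have

$$
\beta_{v+2}+\gamma_1\ge\alpha_{v+3}\ge\beta_v+\gamma_2.
$$

So $\beta_{v+2}\ge\beta_v+(\gamma_2-\gamma_1)$, and the sequence $\beta_v$ is unbounded. This contradicts $\alpha_\infty\ge\beta_v+\gamma_1$ for all $v$. ∎

## 7 Directions for Future Work

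We have shown that exact dice for matroids can be rolled efficiently at any inverse-polynomial multiplicative slack, and that in the oracle model neither the slack nor the implicit representation can be avoided.

Our lower bounds do not apply to explicitly represented matroids. It would be interesting to know whether explicit exact dice are #P-hard to compute for graphic matroids, and whether rollable dice exist for them with $\varepsilon=0$.

A second direction concerns bipartite matching, the constraint of unit-demand auctions. Theorem 8(b) rules out an algorithm for all downward-closed constraints, but not for this one. Lemma 6 applies unchanged, so what is missing is a family of dice with a well-conditioned Jacobian.

Finally, for a monotone interim rule, one would like efficiently rollable dice that are stochastically ordered by type. Such dice would give a dominant-strategy implementation. Our trimming step does not guarantee this order.

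## References

[1] M. Adamczyk, F. Grandoni, J. Mukherjee. Improved approximation algorithms for stochastic matching. *ESA*, 2015.

[2] N. Aires, J. Jonasson, O. Nerman. Order sampling design with prescribed inclusion probabilities. *Scandinavian Journal of Statistics*, 2002.

[3] S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. *FOCS*, 2011.

[4] S. Alaei, H. Fu, N. Haghpanah, J. Hartline, A. Malekian. Bayesian optimal auctions via multi- to single-agent reduction. *EC*, 2012.

[5] K. Border. Implementation of reduced form auctions: A geometric approach. *Econometrica*, 1991.

[6] Y. Cai, C. Daskalakis, S. M. Weinberg. Optimal multi-dimensional mechanism design: Reducing revenue to welfare maximization. *FOCS*, 2012.

[7] W. Cunningham. Testing membership in matroid polyhedra. *Journal of Combinatorial Theory B*, 1984.

[8] S. Dughmi, J. Hartline, R. Kleinberg, R. Niazadeh. Bernoulli factories and black-box reductions in mechanism design. *STOC*, 2017.

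[9] S. Dughmi, D. Kempe, R. Qiang. Alea iacta est: Auctions, persuasion, interim rules, and dice. arXiv:1811.11417, 2018.

[10] P. Gopalan, N. Nisan, T. Roughgarden. Public projects, Boolean functions, and the borders of Border's theorem. *EC*, 2015.

[11] M. Huber. Nearly optimal Bernoulli factories for linear functions. *Combinatorics, Probability and Computing*, 2016.

[12] S. Iwata. A fully combinatorial algorithm for submodular function minimization. *Journal of Combinatorial Theory B*, 2002.

[13] P. Jensen, B. Korte. Complexity of matroid property algorithms. *SIAM Journal on Computing*, 1982.

[14] M. Keane, G. O'Brien. A Bernoulli factory. *ACM Transactions on Modeling and Computer Simulation*, 1994.

[15] A. Kelso, V. Crawford. Job matching, coalition formation, and gross substitutes. *Econometrica*, 1982.

[16] J. H. B. Kemperman. Sets of uniqueness and systems of inequalities having a unique solution. *Pacific Journal of Mathematics*, 1991.

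[17] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association*, 1963.

[18] J. Oxley. *Matroid Theory*. Oxford University Press, 2006.

[19] N. Megiddo. Combinatorial optimization with rational objective functions. *Mathematics of Operations Research*, 1979.

[20] E. Mossel, Y. Peres. New coins from old: Computing with unknown bias. *Combinatorica*, 2005.

[21] R. Myerson. Optimal auction design. *Mathematics of Operations Research*, 1981.

[22] Ş. Nacu, Y. Peres. Fast simulation of new coins from old. *Annals of Applied Probability*, 2005.

[23] R. Niazadeh, R. Paes Leme, J. Schneider. Combinatorial Bernoulli factories: Matchings, flows, and other polytopes. *STOC*, 2021.

[24] B. Rosén. Asymptotic theory for order sampling. *Journal of Statistical Planning and Inference*, 1997.

[25] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
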